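\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{lemmaA}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{On the Critical Besov Classes in which Very Weak Solutions\\ to the Navier--Stokes Equations are Leray--Hopf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider locally square integrable solutions to the Navier--Stokes equations in $\R^n$, $n\ge3$, that vanish at infinity, have initial data of finite energy, and lie in a scaling-critical class $L^r(0,T;B^{n/p+2/r-1}_{p,q})$ with $(q,r)\ne(\infty,\infty)$. We show that all such solutions are Leray--Hopf if and only if $p<\infty$ or $r\le2$. No smallness and no continuity in time are assumed.
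\end{abstract}

\section{Introduction}

Let $n\ge3$ and $0<T<\infty$. We study the Cauchy problem
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v=\Delta v-\nabla\mathsf p,\quad \Div v=0\quad\text{in }\R^n\times(0,T),\qquad v(0)=v_0,
\end{equation}
with $v_0$ in $L^2_\sigma$, the space of solenoidal fields in $L^2(\R^n)$. By a \emph{distributional solution} we mean a divergence-free field $v\in L^2_{\rm loc}(\R^n\times[0,T))$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^n}v\cdot(\partial_t\varphi+\Delta\varphi+v\cdot\nabla\varphi)=-\int_{\R^n}v_0\cdot\varphi(0)
\end{equation}
for every solenoidal $\varphi\in C_0^\infty(\R^n\times[0,T))$. It is a \emph{Leray--Hopf solution} if, after a change on a null set of times, it is weakly continuous from $[0,T]$ to $L^2$, belongs to $L^2(0,T;H^1)$, and obeys
\begin{equation}\label{EI}
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2\le\|v_0\|_2^2,\qquad 0\le t\le T.
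\end{equation}

The \emph{very weak solutions} studied by Fabes, Jones and Rivi\`ere \cite{FJR} are distributional solutions subject to a Prodi--Serrin--Ladyzhenskaya condition,
\begin{equation}\label{LPS}
v\in L^r(0,T;L^p),\quad \frac2r+\frac np=1,\quad n<p<\infty,\qquad\text{or, at the endpoint,}\quad v\in C([0,T];L^n).
\end{equation}
For $n=3$, Galdi \cite[Theorem 1.1]{G} proved that they are Leray--Hopf whenever $v_0\in L^2_\sigma$. (His statement also covers solutions that obey \eqref{LPS} only away from $t=0$. We return to these in Corollary \ref{cor:delta} and Remark \ref{rem:delta}.) He left open the class $L^\infty(0,T;L^3)$ and the dimensions $n\ge5$. On the torus, Cheskidov and Luo \cite{CL} obtained the conclusion in every dimension, and also for $L^2(0,T;L^\infty)$. Results for the Lions and Shinbrot classes are in \cite{G4,BC}, and a local regularity theorem is in \cite{Gloc}. All of these assume that $v$ is much better than square integrable.

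For solutions that are already Leray--Hopf, the regularity and uniqueness theory extends from \eqref{LPS} to far larger classes with the same scaling,
\begin{equation}\label{Bes}
v\in L^r(0,T;B^\alpha_{p,q}),\qquad \alpha:=\frac np+\frac2r-1;
\end{equation}
see \cite{KOT,KS,CMZ,May,GKP}. For other solutions, the uniqueness theorems in such classes due to Lemari\'e-Rieusset \cite{LR} and May \cite{May} require additional Lebesgue integrability. Some integrability is needed: Fujii \cite{Fu} and Cheskidov and Hou \cite{CH} found non-unique mild solutions in Besov spaces of negative order, for which $v\otimes v$ is defined only as a distribution. Note that for $\alpha<0$ condition \eqref{Bes} implies no Lebesgue bound at all.

Our aim is to decide for which of the classes \eqref{Bes} Galdi's conclusion holds, using only the local square integrability that \eqref{weak} requires. When $p=\infty$ the solutions $v=b(t)$ must be excluded, and for this we use the condition
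\begin{equation}\label{dec}
y\mapsto\int_0^T\!\!\int_{|x-y|<1}|v|^2\quad\text{is bounded and tends to $0$ as $|y|\to\infty$.}
\end{equation}

\begin{theorem}\label{main}
Let $p,q,r\in[1,\infty]$, $(q,r)\ne(\infty,\infty)$, and suppose that
\[
p<\infty\qquad\text{or}\qquad r\le2 .
\]
Let $v$ be a distributional solution with $v_0\in L^2_\sigma$ that satisfies \eqref{Bes}. If $p=\infty$ or $r<2$, assume also \eqref{dec}. Then $v$ is a Leray--Hopf solution. Moreover, $v\in C([0,T];L^2)$ and equality holds in \eqref{EI}.
\end{theorem}

Since $L^p\subset B^0_{p,\infty}$ and $L^n\subset B^0_{n,n}$, the theorem includes \eqref{LPS} and $L^\infty(0,T;L^n)$ for all $n\ge3$. It also includes $L^\infty(0,T;B^{n/p-1}_{p,q})$ for all finite $p,q$ and, under \eqref{dec}, the classes $L^2(0,T;B^0_{\infty,\infty})$ and $L^1(0,T;B^1_{\infty,\infty})$. In the remaining range $p=\infty$, $r>2$, the conclusion fails for every $q$.

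\begin{theorem}\label{sharp}
There are two nonzero distributional solutions with $v_0=0$, both in $L^2(\R^n\times(0,T))$ and in $C((0,T];L^2\cap L^\infty)$, such that the first lies in $L^r(0,T;B^{2/r-1}_{\infty,1})$ for all $r\in(2,\infty)$ and the second lies in $L^\infty(0,T;B^{-1}_{\infty,1})$. In particular, they satisfy \eqref{dec} and violate \eqref{EI}.
\end{theorem}

We list some consequences of Theorem \ref{main}.

\begin{corollary}[Liouville-Type]\label{cor:L}
Under the assumptions of Theorem \ref{main}, $v_0=0$ implies $v=0$.
\end{corollary}

\begin{corollary}[Regularity]\label{cor:R}
Under the assumptions of Theorem \ref{main}, if $r<\infty$ or $n=3$, then $v$ is smooth in $\R^n\times(0,T]$.
\end{corollary}

\begin{corollary}[Uniqueness]\label{cor:U}
If $r=\infty$ or $n=3$, two solutions that satisfy the assumptions of Theorem \ref{main} with the same $v_0,p,q,r$ coincide.
\end{corollary}

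\begin{corollary}[Singular Initial Time]\label{cor:delta}
Let $v$ be a distributional solution with $v_0\in L^2_\sigma$. Suppose that the remaining assumptions of Theorem \ref{main} hold on $(\delta,T)$ for every $\delta>0$, and that $v(t)\to v_0$ weakly in $L^2$ as $t\to0$. Then $v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and the energy equality holds between any two positive times. Furthermore, $v$ is Leray--Hopf if and only if, for some $M>0$,
\begin{equation}\label{conc}
\lim_{t\to0}\int_{\{|v(t)|>M/\sqrt t\}}|v(t)|^2=0 .
\end{equation}
\end{corollary}

The duality method of \cite{G} does not apply here, because $v\otimes v$ is only locally in $L^1$, and the Stokes solution generated by an $L^1$ stress need not be in $L^2$. We replace it by Lemma \ref{key}: if each Littlewood--Paley block of that solution is truncated at the level allowed by \eqref{Bes}, the \emph{square} of the resulting $L^2$ norm is bounded by the $L^1$ norm of the stress. Section 2 contains this lemma and the other tools. Theorem \ref{main} and the corollaries are proved in Section 3. Theorem \ref{sharp} is proved in Section 4 by adapting the inverse cascade of \cite{CP,CDP}.

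\section{Preparatory Results}

Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley blocks. The symbol of $\Delta_0$ is supported in $|\xi|\le2$, and that of $\Delta_j$, $j\ge1$, in $2^{j-1}\le|\xi|\le2^{j+1}$. The norm of $B^\alpha_{p,q}$ is the $\ell^q$ norm of $2^{j\alpha}\|\Delta_j\cdot\|_p$. We write $(\cdot,\cdot)$ for the $L^2$ pairing, $\PP$ for the Leray projection, and $L^{a,b}$ for $L^a(I;L^b(\R^n))$, where $I$ is the time interval at hand. Constants $c$ depend only on $n$ and the exponents. Constants $C$ may depend on other fixed quantities.

By Bernstein's inequality, \eqref{Bes} remains true when $p$ is increased. In Theorem \ref{main} we may thus use \eqref{Bes} with exponents in one of the ranges
\[
\text{(A)}\quad 1\le r\le2,\ \ p=\infty;\qquad\qquad \text{(B)}\quad 2<r\le\infty,\ \ 2n<p<\infty .
\]
In both, $|\alpha|\le1$. In case (B) we set $\theta:=(p-2)/(p-1)$.

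Let $J\ge1$, and let $a$ be a symbol with $|\partial^\beta a(\xi)|\le c_\beta|\xi|^{1-|\beta|}$ for all $\beta$ and $|\xi|\ge2^{J-1}$. For $f\in L^1(\R^n\times(0,\tau))$ and $j\ge J$ put
\begin{equation}\label{wj}
w_j(t):=\int_0^te^{(t-s)\Delta}a(D)\Delta_jf(s)\,ds .
\end{equation}
The kernel $K_j$ of $e^{t\Delta}a(D)\Delta_j$ satisfies, for every $N$,
\begin{equation}\label{ker}
|K_j(x,t)|+2^{-j}|\nabla K_j(x,t)|\le c_N\,2^{j(n+1)}e^{-4^jt/8}(1+2^j|x|)^{-N}.
\end{equation}
Given functions $G_j(x,t)\ge0$, we define
\[
\cN(w,G):=\Big(\sum_{j\ge J}\big\|\min(|w_j|,G_j)\big\|_{L^{2,2}}^2\Big)^{1/2}.
\]
This quantity is subadditive in $w$ and in $G$. If $\Delta_jz=w_j+H_j$ and $|\Delta_jz|\le G_j$, then $|\Delta_jz|\le\min(|w_j|,G_j)+|H_j|$, so that
\begin{equation}\label{use}
\sum_{j\ge J}\|\Delta_jz\|_{L^{2,2}}^2\le2\,\cN(w,G)^2+2\sum_{j\ge J}\|H_j\|_{L^{2,2}}^2 .
\end{equation}

\begin{lemma}\label{key}
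Assume {\rm(A)} or {\rm(B)}, and let $\|G_j(t)\|_p\le2^{-j\alpha}g(t)$ for $j\ge J$, with $g\in L^r(0,\tau)$. Then
\begin{equation}\label{K1}
\cN(w,G)^2\le c\,\|g\|_{L^r}\|f\|_{L^{1,1}},
\end{equation}
with $c$ independent of $J$ and $\tau$. If $r=\infty$, we also have, for $j\ge J$,
\begin{equation}\label{K2}
\big\|\min(|w_j|,G_j)\big\|_{L^{2,2}}^2\le c\,\|g\|_{L^\infty}^{2-\theta}\|f\|_{L^{1,1}}^\theta\min(1,4^j\tau)^\theta\big(2^{-j(n-2)}\tau\big)^{1-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Dividing $f$ and $G$ by the same number, we may take $\|g\|_{L^r}=1$. We use Lemma A.1 of the Appendix and its notation.

\emph{Case} (B). Since $(2-\theta)/(1-\theta)=p$, H\"older's inequality gives
\begin{equation}\label{hol}
\int_{\R^n}\min(|w_j|,G_j)^2\,dx\le\|w_j(t)\|_1^\theta\,\big(2^{-j\alpha}g(t)\big)^{2-\theta}.
\end{equation}
By \eqref{ker}, $\|w_j\|_{L^{1,1}}\le c\,2^{-j}\min(1,4^j\tau)\|f\|_{L^{1,1}}$. For $r=\infty$ we have $\theta+\alpha(2-\theta)=(n-2)(1-\theta)$, and \eqref{K2} follows on integrating \eqref{hol} in time.

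Next, let $F(s):=\|f(s)\|_1$, extended by zero. For a dyadic time interval $Q$ of length $4^{-j}$, set $x_Q:=2^{jn}F^*(Q)$. By \eqref{ker}, for $t\in Q$,
\[
\|w_j(t)\|_1\le c\,2^{j(1-n)}x_Q,\qquad \|w_j(t)\|_2\le c\,2^{j(1-n/2)}x_Q .
\]
By the second bound, the integral of $\min(|w_j|,G_j)^2$ over $\R^n\times Q$ is at most $c\,2^{-jn}x_Q^2$. By the first bound and \eqref{hol}, it is also at most
\[
c\,\big(2^{j(1-n)}x_Q\big)^\theta\,2^{-j\alpha(2-\theta)}\,4^{-j(1-(2-\theta)/r)}=c\,2^{-jn}x_Q^\theta .
\]
Lemma A.1 with $d=1$ and $\gamma=n/2>1$ now gives \eqref{K1}.

\emph{Case} (A), $r=1$. Here $G_j\le2^{-j}g(t)$. Moreover $w_j(t)=a(D)\Delta_jU(t)$, where $U(t):=\int_0^te^{(t-s)\Delta}f\,ds$ satisfies $\|U(t)\|_1\le\|f\|_{L^{1,1}}$. Fix $t$ with $0<g(t)<\infty$ and put $F:=|U(t)|/g(t)$. For a dyadic cube $Q\subset\R^n$ of side $\ell=2^{-j}$, \eqref{ker} gives
\[
\int_Q\min(|w_j|,G_j)^2\,dx\le c\,g(t)^2\ell^{n+2}\min\big(\ell^{-n-2}F^*(Q),1\big)^2 .
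\]
By Lemma A.1 with $d=n$, $\gamma=n+2$ and exponent $1/2$, the sum over $j$ and $Q$ is at most $c\,g(t)\|U(t)\|_1$. We integrate in $t$.

\emph{Case} (A), $r=2$. Here $G_j\le g(t)$. We first claim that, for $U\in L^1(\R^n)$, $0\le h\in L^2(0,\infty)$ and $u_j(t):=K_j(\cdot,t)*U$,
\begin{equation}\label{slice}
\sum_{j\ge J}\int_0^\infty\!\!\int_{\R^n}\min(|u_j|,h(t))^2\le c\,\|h\|_{L^2}\|U\|_1 .
\end{equation}
Let $\varrho(s):=\max(s,1/s)^{1/4}$ and
\[
H(x,t)^2:=\sum_{j\ge J}\varrho(4^jt)^2|u_j(x,t)|^2,\qquad S(x)^2:=\int_0^\infty H(x,t)^2\,dt .
\]
Then $S$ is the norm of the convolution of $U$ with a kernel taking values in the Hilbert space $L^2(0,\infty;\ell^2)$. This convolution is bounded on $L^2$ by Plancherel's theorem. By \eqref{ker}, the kernel and its gradient are bounded by $c|x|^{-n}$ and $c|x|^{-n-1}$. The Calder\'on--Zygmund theorem \cite[Chapter II, \S5]{St} therefore gives $|\{S>\lambda\}|\le c\|U\|_1/\lambda$. Since $\sum_j\varrho(4^jt)^{-1/2}\le c$, we have
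\[
\sum_j\min(|u_j|,h)^2\le h^{3/2}\sum_j|u_j|^{1/2}\le c\,h^{3/2}H^{1/2}.
\]
The left side is also at most $H^2$. Its time integral is thus bounded by $c\min(S^2,\|h\|_{L^2}^{3/2}S^{1/2})$. Integrating in $x$ with the weak-type bound proves \eqref{slice}.

We pass to \eqref{wj} by the decomposition of Christ and Kiselev \cite{CK}. We may assume $g>0$. For $m\ge1$, split $(0,\tau)$ into consecutive intervals $I_{m,k}$, $0\le k<2^m$, with $\int_{I_{m,k}}g^2=2^{-m}$. Up to a null set, $\{s<t\}$ is the disjoint union of the rectangles $I_{m,k}\times I_{m,k+1}$ with $k$ even. Accordingly $w=\sum_mw^m$. On $I_{m,k+1}$, $k$ even, we have $w_j^m(t)=K_j(\cdot,t-t_{m,k})*U_{m,k}$, where $t_{m,k}:=\sup I_{m,k}$ and
\[
U_{m,k}:=\int_{I_{m,k}}e^{(t_{m,k}-s)\Delta}f(s)\,ds,\qquad \sum_k\|U_{m,k}\|_1\le\|f\|_{L^{1,1}} .
\]
Elsewhere $w^m=0$. By \eqref{slice}, $\cN(w^m,G)^2\le c\,2^{-m/2}\|f\|_{L^{1,1}}$, and \eqref{K1} follows by subadditivity.

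\emph{Case} (A), $1<r<2$. With $\lambda:=g^{r/2}$ we have $\|\lambda\|_{L^2}=1$ and
$G_j\le2^j(2^{-j}\lambda)^{2/r}\le\lambda+2^{-j}\lambda^2$. The last two cases apply.
\end{proof}

Set $\cB f(t):=-\int_0^te^{(t-s)\Delta}\PP\Div f(s)\,ds$, so that $\Delta_j\cB f$ has the form \eqref{wj} for $j\ge1$. We recall the standard bounds
\begin{gather}
\|\Delta_0\cB f\|_{L^{\infty,2}}\le c\|f\|_{L^{1,1}},\quad \|\cB f\|_{L^{2,2}}\le c\|f\|_{L^{1,2}},\quad \|\Delta_j\cB f\|_{L^{2,2}}\le c\,2^{-j}\|\Delta_jf\|_{L^{2,2}}\ \ (j\ge1),\label{lin}\\
\|e^{t\Delta}\PP\Div f\|_{b}\le c\,t^{-\frac12-\frac n2(\frac1a-\frac1b)}\|f\|_{a},\qquad 1\le a\le b\le\infty.\label{oseen}
\end{gather}
A solution will be called \emph{classical} on a time interval if it is continuous there with values in every $H^m$. Such a solution can be continued as long as it stays bounded. The next lemma is the usual Kato--Cannone existence theorem \cite{Ka,Ca}, obtained from \eqref{oseen} by Picard iteration.

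\begin{lemma}\label{kato}
Let $2n<p\le\infty$, $0<\gamma<\frac12$ and $\gamma\le\frac12(1-\frac np)$. There is $\eps_*>0$ with the following property. If $u_0\in L^2_\sigma$, $t^\gamma\|e^{t\Delta}u_0\|_p\le K$ on $(0,\tau)$, and $K\tau^{\frac12(1-\frac np)-\gamma}\le\eps_*$, then the equation $u=e^{t\Delta}u_0+\cB(u\otimes u)$ has a solution $u\in L^{\infty,2}$, classical on $(0,\tau]$, with
\[
t^\gamma\|u(t)\|_p+t^{\gamma+\frac n{2p}}\|u(t)\|_\infty\le cK .
\]
\end{lemma}

We now pass from local to global square integrability. From here on, $g(t):=\|v(t)\|_{B^\alpha_{p,\infty}}$, with exponents in (A) or (B).

\begin{lemma}\label{glob}
Let $v$ satisfy the assumptions of Theorem \ref{main}, with $\|v_0\|_2\le E$. There is $\tau_0>0$ such that $v\in L^2(\R^n\times(0,\tau))$ whenever $\tau\le\tau_0$ and $\tau<T$. The same $\tau_0$ works for each translate $v(t_0+\cdot)$ that is a distributional solution with a datum of $L^2$ norm at most $E$.
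\end{lemma}

\begin{proof}
Let $\tau_0\le1$, and write $e(\Omega):=\int_0^\tau\int_\Omega|v|^2$. Our choices will depend on $v$ only through $E$, $T$, $\|g\|_{L^r(0,T)}$, the bound in \eqref{dec} when it is assumed, and, for $r<\infty$, the modulus of continuity of $t\mapsto\int_0^tg^r$. This gives the last assertion.

\emph{Step 1: a local inequality.} Let $B\subset B'$ be concentric balls of radii $\rho$ and $\rho+\delta$, $0<\delta\le1$. Take $\chi\in C_0^\infty(B')$ equal to $1$ on the $\delta/2$-neighborhood of $B$, with $|\nabla^k\chi|\le c_k\delta^{-k}$. Given $\eps\in(0,\frac12)$, let $J$ be the least integer with $2^J\ge\eps^{-1}\delta^{-3}$.

Put $\zeta_{ik}:=\chi(\partial_iv_k-\partial_kv_i)$. Testing \eqref{weak} with ${\bf e}_k\partial_i(\chi\psi)-{\bf e}_i\partial_k(\chi\psi)$ for scalar $\psi$, we find
\[
(\partial_t-\Delta)\zeta=\sum_{|\beta|\le2}\partial^\beta\big(\delta^{|\beta|-2}f_\beta+h_\beta\big),\qquad |f_\beta|\le c\,|v|^2{\bf 1}_{B'},\quad |h_\beta|\le c\,\delta^{-3}|v|{\bf 1}_{B'},
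\]
with $\|\zeta(0)\|_{H^{-1}}\le c\,\delta^{-1}E$. As $\zeta\in L^2(0,\tau;H^{-1})$, it is given by Duhamel's formula. Also,
\[
\Delta(\chi v_k)=\partial_i\zeta_{ik}+\partial_i(v_k\partial_i\chi-v_i\partial_k\chi)+\partial_k(v\cdot\nabla\chi).
\]
Hence $\Delta_j(\chi v)=w_j+H_j$ for $j\ge J$. Here $w_j$ collects the contributions of the $f_\beta$. It is a finite sum of terms \eqref{wj} with symbols $\delta^{|\beta|-2}\xi_i\xi^\beta|\xi|^{-2}$, which are admissible because $2^J\delta\ge1$. For the other terms, Plancherel's theorem gives
\[
\sum_{j\ge J}\|H_j\|_{L^{2,2}}^2\le c\,\delta^{-6}4^{-J}\big(E^2+e(B')\big)\le c\,\eps^2\big(E^2+e(B')\big).
\]

We take $G_j:=|\Delta_j(\chi v)|$. If $|k-j|>3$ and $m:=\max(j,k)\ge J$, only frequencies of $\chi$ above $2^{m-2}$ contribute to $\Delta_j(\chi\Delta_kv)$. The $L^p$ norm of this term is therefore at most $c(\delta2^m)^{-4}\|\Delta_kv\|_p\le c\,4^{-m}2^{-k\alpha}g$. Summing over all $k$ gives $\|G_j\|_p\le c\,2^{-j\alpha}g$. If $r<\infty$, \eqref{K1} yields $\cN(w,G)^2\le\eps\,e(B')$ for small $\tau_0$. If $r=\infty$, \eqref{K2} yields $\cN(w,G)^2\le Ce(B')^\theta\le\eps\,e(B')+C$. By \eqref{use},
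\[
\sum_{j\ge J}\|\Delta_j(\chi v)\|^2_{L^{2,2}}\le c\,\eps\,e(B')+C .
\]
Let $k_\eta$ be a standard mollifier of radius $\eta:=\eps^2\delta^3$. Since $\eta2^J\le2\eps$, the same bound holds for $\|\chi v-k_\eta*(\chi v)\|_{L^{2,2}}^2$. On $B$ this difference equals $v-k_\eta*v$. Fixing $\eps$ small, we arrive at
\begin{equation}\label{loc}
e(B)\le2^{-n-7}e(B')+C+2\int_0^\tau\!\!\int_B|k_\eta*v|^2,
\end{equation}
with $C$ independent of the balls.

\emph{Step 2: $e$ is bounded on unit balls.} For $r<2$ this is part of \eqref{dec}. For $r\ge2$ we have $g\in L^2$ and $\|k_\eta*v\|_\infty\le c\,\eta^{-1}\|v\|_{B^{-1}_{\infty,\infty}}\le c\,\eta^{-1}g$. Thus $e(B)\le2^{-n-7}e(B')+C\delta^{-6}$ whenever $\rho+\delta\le2$. We iterate from $\rho=1$ with $\delta=\frac12,\frac14,\dots$ Since $e$ is finite on each ball of radius $2$, the claim follows.

\emph{Step 3: the pressure.} We show that, for every vector field $\phi\in C_0^\infty(\R^n)$ and a.e.\ $t<\tau$,
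\begin{equation}\label{proj}
(v(t)-v_0,\phi)=\int_0^t\big[(v,\Delta\phi)+(v\otimes v,\nabla\PP\phi)\big].
\end{equation}
Write $\PP\phi=\phi-\nabla\pi=\Div A$, where $A$ is antisymmetric and $|\nabla^kA|+|\nabla^k\pi|\le C(1+|x|)^{1-n-k}$. Let $\chi_R$ be a standard cut-off at radius $R$. For large $R$, the solenoidal field $\varphi_R:=\Div(\chi_RA)$ equals $\phi-\nabla(\chi_R\pi)+\psi_R$, where $\psi_R$ is supported in $R\le|x|\le2R$ and $|\nabla^k\psi_R|\le CR^{-n-k}$. We use $\varphi_R$, times a function of $t$, in \eqref{weak}.

In the linear terms the gradient drops out, and the contribution of $\psi_R$ tends to zero as $R\to\infty$. This follows from \eqref{dec} or, if \eqref{Bes} holds with a finite $p$, from $\|\psi_R\|_{W^{k,p'}}\le CR^{-n/p}$. The quadratic term converges by Step 2, because $|\nabla\varphi_R|\le C\varkappa$ with $\varkappa(x):=(1+|x|)^{-n-1}$. This proves \eqref{proj}.

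\emph{Step 4.} Take $\delta=1$ and $V(x):=\int_0^\tau|v|^2dt$. By \eqref{proj} and Step 2,
\[
|k_\eta*v(t)|\le|k_\eta*v_0|+\int_0^\tau|\Delta k_\eta*v|\,ds+C\varkappa*V,\qquad \varkappa*V\le C .
\]
Let $e(\rho):=e(\{|x|<\rho\})$, and suppose that $e(\rho)\le K\rho^m$ for all $\rho\ge1$, with some $m\in\{1,\dots,n\}$. By Step 2 this holds for $m=n$. Then $\int_{|x|<\rho}\varkappa*V\le c\,e(2\rho)+cK\rho^{m-1}$, and \eqref{loc} gives
\[
e(\rho)\le(2^{-n-7}+C\tau)\,e(2\rho)+C(1+K)\rho^{m-1},
\]
with $C$ independent of $K$. If $C\tau_0\le2^{-n-7}$, iteration yields $e(\rho)\le K'\rho^{m-1}$. After $n$ such steps, $e(\rho)$ is bounded.
\end{proof}

\section{Proofs of Theorem \ref{main} and its Corollaries}

\noindent\emph{Proof of Theorem \ref{main}.}
It suffices to treat the case $v\in L^2(\R^n\times(0,T))$. Indeed, granted this case, Lemma \ref{glob} gives the conclusion on a first interval $[0,\tau]$. Since $\|v(\tau)\|_2\le\|v_0\|_2$, we can restart at $\tau$ with the same $\tau_0$. Repeating, we obtain $\|v(t)\|_2\le\|v_0\|_2$ for all $t<T$, and so $v\in L^2(\R^n\times(0,T))$.

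Assume then that $F(t):=\|v(t)\|_2^2$ is integrable on $(0,T)$. The argument for \eqref{proj} now applies on $(0,T)$. We may thus take $v\in C([0,T];H^{-m})$ for large $m$, with $v(0)=v_0$. In particular, each $\Delta_jv$ is continuous with values in $L^2\cap L^\infty$, and
\begin{equation}\label{mild}
v(s+t)=e^{t\Delta}v(s)+\cB\big((v\otimes v)(s+\cdot)\big)(t),\qquad 0\le s\le s+t\le T .
\end{equation}

\medskip\noindent\textbf{The case $r<\infty$.}

\emph{Step 1: the initial datum.} By \eqref{mild}, \eqref{use} and \eqref{K1}, for $J\ge1$,
\begin{equation}\label{tail0}
\sum_{j\ge J}\int_0^\tau\|\Delta_jv\|_2^2\le c\,\|g\|_{L^r(0,\tau)}\int_0^\tau F+2\tau\sum_{j\ge J}\|\Delta_jv_0\|_2^2 .
\end{equation}
Since $\Delta_0v$ is bounded in $L^2$, the choice $J=1$ gives $\int_0^\tau F\le C\tau$ for small $\tau$. We insert this in \eqref{tail0}, take $J$ large, and use the continuity of the blocks with $j<J$. It follows that $\tau^{-1}\int_0^\tau\|v-v_0\|_2^2\to0$. Hence $v(t_k)\to v_0$ in $L^2$ along some sequence $t_k\to0^+$.

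\emph{Step 2: comparison with a smooth solution.} For a.e.\ $s$ we have $v(s)\in L^2_\sigma\cap B^{2/r-1}_{\infty,\infty}$. For any such $s$, $t^\gamma\|e^{t\Delta}v(s)\|_\infty$ is bounded on $(0,1)$ for some $\gamma\in(0,\frac12)$. Lemma \ref{kato} with $p=\infty$ provides a solution $u\in L^{2,\infty}\cap L^{\infty,2}$ with datum $v(s)$ on an interval $(0,\tau)$. The difference $z:=v(s+\cdot)-u$ satisfies
\[
z=\cB(z\otimes z)+\cB(u\otimes z+z\otimes u),\qquad |\Delta_jz|\le|\Delta_jv(s+\cdot)|+c\|u\|_\infty .
\]
We apply \eqref{K1} with $f=z\otimes z$ to the two majorants separately, using the exponents $r=2$, $p=\infty$ for the second. With \eqref{use} and \eqref{lin}, this gives
\[
\|z\|_{L^{2,2}}^2\le c\Big(\|g\|_{L^r(s,s+\tau)}+\|u\|_{L^{2,\infty}}+\|u\|_{L^{2,\infty}}^2+\tau\|z\|_{L^{2,2}}^2\Big)\|z\|_{L^{2,2}}^2 .
\]
So $z=0$ for small $\tau$, and $v$ is classical immediately after $s$. The argument can be restarted at any time at which $v$ agrees with a classical solution. Thus $v$ coincides with the maximal classical extension of $u$ as long as both are defined.

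\emph{Step 3: continuation.} This extension does not blow up at any time up to $T$. The criterion is of the type proved in \cite{KOT,KS}, and we recall the argument. Let $m>n/2+2$, $y_j:=2^{jm}\|\Delta_jv\|_2$ and $Y:=\sum y_j^2$. Bony's decomposition and the commutator estimate \cite[Chapter 2]{BCD} give, while $v$ is classical,
\[
Y'+\frac12\sum_{j\ge1}4^jy_j^2\le C\sum_j\sum_{k\ge j-5}2^{(j-k)(m+1)}b_k\,y_jy_k,\qquad b_k:=\sum_{i\le k+10}2^i\|\Delta_iv\|_\infty .
\]
We have $2^i\|\Delta_iv\|_\infty\le C\min(4^{i(1-1/r)}g,\,2^{-i}Y^{1/2})$. If $r>1$, this yields $b_k\le\eps4^k+C_\eps g^r$ for any $\eps>0$. If $r=1$, it yields $b_k\le C(1+g)\log(e+Y)$. In both cases $Y'\le C(1+g^r)Y\log(e+Y)$, and $Y$ stays bounded.

Since $s$ can be arbitrarily small, $v$ is classical on $(0,T]$. We write the energy equality on $[t_k,t]$ and let $k\to\infty$. This gives \eqref{EI} with equality. Continuity in $L^2$ at $t=0$ follows from weak continuity and convergence of the norm.

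\medskip\noindent\textbf{The case $r=\infty$.}
Now $2n<p<\infty$ and $q<\infty$. By Fatou's lemma, $\|v(t)\|_{B^\alpha_{p,q}}\le M$ for \emph{every} $t\in[0,T]$, with some $M$. Therefore
\[
\omega_J(t):=\sup_{j\ge J}2^{j\alpha}\|\Delta_jv(t)\|_p\qquad(J\ge1)
\]
is lower semicontinuous in $t$, and tends to zero as $J\to\infty$ for each $t$. We shall use the refined Sobolev inequality $\|v\|_4^2\le c\|v\|_{H^1}\|v\|_{B^{-1}_{\infty,\infty}}$; see \cite{BCD}. On any closed interval where $\nabla v\in L^{2,2}$, it gives $v\in L^{4,4}$ and $\partial_tv\in L^2(H^{-1})$, hence continuity in $L^2$ and the energy equality. So we only have to prove that $\nabla v\in L^2(\R^n\times(0,T))$.

\emph{Step 1: the energy is bounded.} Let $v(s)\in L^2$, $w(t):=v(s+t)-e^{t\Delta}v(s)$ and $A:=\tau^{-1}\int_s^{s+\tau}F$. We apply \eqref{K2} with $G_j=|\Delta_jw|$ and sum over $j\ge1$, noting that $2\theta>(n-2)(1-\theta)>0$. Together with \eqref{lin} for $j=0$ and the bound $\tau A\le C$, this gives
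\begin{equation}\label{near}
\frac1\tau\int_0^\tau\|w\|_2^2\le C\tau^{2\kappa}A^\theta+C(\tau A)^2\le C\tau^{2\kappa}(1+A),\qquad \kappa:=\frac{(n-2)(1-\theta)}4 .
\end{equation}
Thus $A^{1/2}\le F(s)^{1/2}+C\tau^\kappa(1+A)^{1/2}$, which implies
\begin{equation}\label{avg}
A\le F(s)+C\tau^\kappa(1+A).
\end{equation}
Fix $t$, and let $A(\tau):=\tau^{-1}\int_{t-\tau}^tF$ for $0<\tau\le t$. By \eqref{avg} with $s=t-\tau$,
\[
\tau A'(\tau)=F(t-\tau)-A(\tau)\ge-C\tau^\kappa\big(1+A(\tau)\big)\qquad\text{for a.e. }\tau .
\]
Hence $1+A(\tau)\le C(1+A(t))$. Now $A(t)=t^{-1}\int_0^tF$ is bounded for small $t$ by \eqref{avg} with $s=0$, and for the other $t$ because $F\in L^1$. Letting $\tau\to0$, we get $F\in L^\infty$. Consequently $v(s)\in L^2_\sigma$ for every $s$, and the left side of \eqref{near} is $O(\tau^{2\kappa})$ for every $s$.

\emph{Step 2. There is $\eps_1>0$ such that, if $\omega_J\le\eps_1$ on $(a,b)$ for some $J$, then $\nabla v\in L^2(\R^n\times(a,b))$.}

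Put $e_K:=\sum_{j\ge K}\int_a^b\|\Delta_jv\|_2^2$, and split $v=l+z$ with $l:=\sum_{j\le K-4}\Delta_jv$. Then $\Delta_j(l\otimes l)=0$ for $j\ge K$, and $\|z\|_{L^{2,2}}^2\le c\,e_{K-3}$. For some $K_0\ge J+4$ and all $K\ge K_0$, Bernstein's inequality gives $\|l\|_\infty\le c(2^JM+2^K\eps_1)\le c\,2^K\eps_1$. In \eqref{mild} with $s=a$, we treat $z\otimes z$ by \eqref{K1} and $l\otimes z+z\otimes l$ by the last bound in \eqref{lin}. By \eqref{use},
\[
e_K\le c\,\eps_1e_{K-3}+c\sum_{j\ge K}4^{-j}\|\Delta_jv(a)\|_2^2,\qquad K\ge K_0 .
\]
Choose $\eps_1$ with $4^3c\,\eps_1\le\frac12$, multiply by $4^K$, and sum over $K_0\le K\le K_1$. After absorption, the sum is bounded independently of $K_1$, since $v(a)\in L^2$. Hence $\sum4^Ke_K<\infty$.

\emph{Step 3. There are $\eps_2\in(0,\eps_1)$ and numbers $\tau_J>0$ with the following property. If $\omega_J(a)\le\eps_2$, $0<b-a\le\tau_J$ and $\nabla v\in L^2_{\rm loc}((a,b);L^2)$, then $\omega_J\le\eps_1$ on $[a,b]$.}

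Let $\gamma:=-\alpha/2=\frac12(1-\frac np)$. For $t\le\tau_J$ with $\tau_J$ small,
\[
t^\gamma\|e^{t\Delta}v(a)\|_p\le c\,\eps_2+cM(4^Jt)^\gamma\le c\,\eps_2 .
\]
Let $u$ be the solution given by Lemma \ref{kato} with datum $v(a)$. By \eqref{ker}, for $j\ge1$,
\begin{equation}\label{ub}
\|\Delta_j\cB(u\otimes u)(t)\|_p\le c\,\eps_2^2\,2^{j(1+n/p)}\int_0^te^{-4^j(t-s)/8}s^{-2\gamma}\,ds\le c\,\eps_2^2\,2^{-j\alpha}.
\end{equation}
So the claim follows, for small $\eps_2$, once we show that $z:=v(a+\cdot)-u$ vanishes. We argue as Barker \cite{Ba} does for Leray--Hopf solutions. By \eqref{ub}, the proof of \eqref{near} also applies to $u$. Hence $\tau^{-1}\int_0^\tau\|z\|_2^2=O(\tau^{2\kappa})$. Locally in $(0,b-a)$ we have $z\in L^2(H^1)\cap L^{4,4}$, and therefore
\[
\frac d{dt}\|z\|_2^2=-2\|\nabla z\|_2^2+2(z\cdot\nabla z,u)\le\|u\|_\infty^2\|z\|_2^2\le\frac\kappa t\|z\|_2^2
\]
if $\eps_2$ is small. Thus $t^{-\kappa}\|z(t)\|_2^2$ is nonincreasing and has lower limit $0$ at $t=0$. It follows that $z=0$.

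\emph{Step 4.} Let $\Sigma\subset[0,T]$ be the closed set of times having no neighborhood in $[0,T]$ on which $\nabla v\in L^{2,2}$. Suppose that $\Sigma\ne\emptyset$. The closed sets $\Sigma\cap\{\omega_J\le\eps_2\}$ cover $\Sigma$. By Baire's theorem, there are $J$ and an interval $I$, open in $[0,T]$ and of length at most $\tau_J$, such that $\Sigma\cap I\neq\emptyset$ and $\omega_J\le\eps_2$ on $\Sigma\cap I$.

Let $t_0\in\Sigma\cap I$. If $b\in I\setminus\Sigma$ and $b>t_0$, Step 3 with $a:=\max(\Sigma\cap[t_0,b])$ gives $\omega_J(b)\le\eps_1$. So $\omega_J\le\eps_1$ on $I\cap[t_0,T]$, and $\nabla v\in L^{2,2}$ there by Step 2. In particular, $\Sigma\cap I$ has no point to the right of $t_0$. As $t_0\in\Sigma\cap I$ was arbitrary, $\Sigma\cap I=\{t_0\}$. The energy equality then holds on compact subintervals of $I\cap[0,t_0)$, and by Step 1 it gives $\nabla v\in L^{2,2}$ on all of $I\cap[0,t_0)$. Hence $t_0\notin\Sigma$, a contradiction. So $\Sigma$ is empty, and the theorem follows by compactness of $[0,T]$.\hfill$\square$

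\medskip\noindent\emph{Proof of Corollary \ref{cor:L}.} Apply \eqref{EI}.\hfill$\square$

\medskip\noindent\emph{Proof of Corollary \ref{cor:R}.} For $r<\infty$ we showed that $v$ is classical on $(0,T]$. Let $r=\infty$ and $n=3$. By Step 3, $v$ is classical for small $t>0$. By weak--strong uniqueness it agrees with the maximal classical solution. According to \cite{GKP}, the homogeneous norms $\dot B^{3/p-1}_{p,q}$, $3<p,q<\infty$, of such a solution are unbounded near a finite blow-up time. Here one of these norms is bounded, by \eqref{Bes} at high frequencies and by \eqref{EI} at low frequencies.\hfill$\square$

\medskip\noindent\emph{Proof of Corollary \ref{cor:U}.} Let $r=\infty$. The set of times at which the two solutions agree is closed. By Step 3, after any such time both coincide for a while with the solution of Lemma \ref{kato}. So they agree on $[0,T]$. If $r<\infty$ and $n=3$, both are Leray--Hopf solutions in $L^r(0,T;B^{2/r-1}_{\infty,\infty})$, and two such solutions with the same datum coincide \cite{CMZ,May}.\hfill$\square$

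\medskip\noindent\emph{Proof of Corollary \ref{cor:delta}.} Weak convergence makes $\|v(t)\|_2$ bounded near $t=0$. For a.e.\ small $\delta$, Theorem \ref{main} applies to $v(\delta+\cdot)$ with datum $v(\delta)$, which gives the first assertions. If $v$ is Leray--Hopf, then $v(t)\to v_0$ strongly, and \eqref{conc} follows.

Conversely, assume \eqref{conc}. Let $w:=v-e^{t\Delta}v_0=\cB(v\otimes v)$ and, for $\eps>0$, $\tilde w(t):=e^{\eps^{-2}t\Delta}w(t)$. By \eqref{oseen}, $\|\tilde w(t)\|_1\le C\eps\sqrt t$. Splitting $\R^n$ as in \eqref{conc}, we get $\limsup_{t\to0}|(\tilde w,v)|\le CM\eps$. Since $\nabla w\in L^{2,2}$, there are $t_k\to0$ with $t_k\|\nabla w(t_k)\|_2^2\to0$, and then $\|w(t_k)-\tilde w(t_k)\|_2\to0$. Finally, $(w,e^{t\Delta}v_0)\to0$ by weak convergence. Hence $\limsup\|w(t_k)\|_2^2\le CM\eps$ for every $\eps$. So $v(t_k)\to v_0$ in $L^2$, and the energy equality extends to $t=0$.\hfill$\square$

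\begin{remark}\label{rem:delta}
Theorem 1.1 of \cite{G} asserts the Leray--Hopf property in the setting of Corollary \ref{cor:delta}, for $n=3$ and the classes \eqref{LPS}, without \eqref{conc}. By Corollary \ref{cor:R}, that assertion is equivalent to its counterpart for our classes. We neither use nor claim it, because we could not justify the limit $\delta\to0$ in its proof: the dual solution there depends on $\delta$, and the bounds that give its strong continuity are not uniform in $\delta$. Compare \cite[Conjecture 1.5]{CDP2}. Under a Type I bound the set in \eqref{conc} is empty; for that case see also \cite{CDP}.
\end{remark}

\begin{remark}
For $r=\infty$, the assumption $q<\infty$ served only to ensure that $\omega_J(t)\to0$ for every $t$. Theorem \ref{main} therefore holds for $q=r=\infty$, $p<\infty$, under this condition. We do not treat that class without it. We also do not know whether \eqref{dec} can be dropped when $p<\infty$ and $r<2$.
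\end{remark}

\section{Proof of Theorem \ref{sharp}}

We repeatedly replace an initial datum by waves of much higher frequency, whose Reynolds stress rebuilds that datum while they decay. This is the mechanism of Coiculescu and Palasek \cite{CP} and of Cheskidov, Dai and Palasek \cite{CDP}, and our second solution is a whole-space variant of the periodic one in \cite{CDP}. For the first solution we spread the waves over many dyadic frequencies, as in the norm inflation examples of \cite{BP,Yo}. A related non-uniqueness result for smooth solutions in $\dot B^{-1}_{\infty,q}$ is due to Chen, Liu and Yin \cite{CLY}.

Write $\|\cdot\|_*:=\|\cdot\|_2+\|\cdot\|_\infty$ and $X_r:=L^r(0,T;B^{2/r-1}_{\infty,1})$.

\begin{lemma}\label{stab}
For large $N$, let $U=U_N$ be solenoidal, belong to $C^1([0,T];H^m)$ for all $m$, and satisfy $\partial_tU-\Delta U+\PP\Div(U\otimes U)=\PP\Div E$, where
\[
\|U(t)\|_\infty\le C\big(1+Ne^{-N^2t}\big),\qquad \|E(t)\|_*\le CN^{3/2}e^{-N^2t},
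\]
with $C$ independent of $N$. Then, for large $N$, the classical solution $U+z$ with $z(0)=0$ exists on $[0,T]$, and
\[
\sup_t\,t^{3/8}\|z(t)\|_*+\sup_{2<r\le\infty}\|z\|_{X_r}\le CN^{-1/4}.
\]
\end{lemma}

\begin{proof}
We have $z=\cB f$ with $f:=E+U\otimes z+z\otimes U+z\otimes z$, and $\|E(s)\|_*\le CN^{-1/4}s^{-7/8}$. Let $y(t):=t^{3/8}\|z(t)\|_*$ and $b(s):=s^{1/8}+s^{1/2}Ne^{-N^2s}$. As long as $y\le1$, \eqref{oseen} and H\"older's inequality give
\[
y(t)\le CN^{-1/4}+Ct^{3/8}\int_0^t(t-s)^{-1/2}s^{1/8}\,b\,y\,\frac{ds}s\le CN^{-1/4}+C\Big(\int_0^tb^3y^3\,\frac{ds}s\Big)^{1/3}.
\]
Since $\int_0^Tb^3\,ds/s$ is bounded in $N$, Gronwall's lemma yields $y\le CN^{-1/4}$. For large $N$ the solution therefore stays bounded, and exists on $[0,T]$. Moreover $\|f(s)\|_\infty\le CN^{-1/4}s^{-7/8}$. By \eqref{ker}, and by the integrability of the kernel of $\Delta_0\PP\Div$,
\[
\|\Delta_jz(t)\|_\infty\le CN^{-1/4}2^jt^{1/8}\min\big(1,(4^jt)^{-1}\big)\le CN^{-1/4}2^jt^{1/8}(4^jt)^{-\frac1r-\frac1{16}}.
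\]
Hence $\|z(t)\|_{B^{2/r-1}_{\infty,1}}\le CN^{-1/4}t^{\frac1{16}-\frac1r}$.
\end{proof}

We use the standard ingredients of Mikado flows \cite{DS,CL}. There are finitely many unit vectors $\xi_l$ with rational directions, and smooth functions $\gamma_l$, such that $\sum_l\gamma_l(A)^2\xi_l\otimes\xi_l=A$ for all symmetric matrices $A$ near the identity $I$. Since $n\ge3$, for each $\mu>0$ there are smooth $\mathbb Z^n$-periodic functions $h_l$ such that $\xi_l\cdot\nabla h_l=0$, $h_l^2$ has mean $1$, and the supports are disjoint and occupy a total volume fraction at most $\mu$. Fix unit vectors $\eta_l\perp\xi_l$, and set
\[
\mathcal R_l\psi:=\partial_{\eta_l}\psi\,(\xi_l\otimes\eta_l+\eta_l\otimes\xi_l)-2\,\partial_{\xi_l}\psi\;\eta_l\otimes\eta_l .
\]
This tensor is symmetric, and $\Div\mathcal R_l\psi=\xi_l\,\partial_{\eta_l}^2\psi-\eta_l\,\partial_{\xi_l}\partial_{\eta_l}\psi$ is solenoidal.

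\medskip\noindent\textbf{The inductive step.}
Let $u$ be a classical solution on $[0,T]$ with $u(0)=\Div R$, where $R\in C_0^\infty(\Omega)$ is symmetric and $\Omega$ is bounded and open. Fix $\delta,\mu>0$ and an integer $\Lambda\ge1$. Take $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\supp R$. Put $\varrho:=c_0(\delta^2+|R|^2)^{1/2}$, with $c_0=c_0(n)$ large, and $a_l:=\chi\varrho^{1/2}\gamma_l(I-R/\varrho)$. Then
\begin{equation}\label{nash}
\sum_la_l^2\,\xi_l\otimes\xi_l=\chi^2\varrho I-R,\qquad a_l^2\le c\,(\delta+|R|).
\end{equation}
For large $N$ and $0\le j<\Lambda$, let $\lambda_j:=2^jN$, $\tilde h_l(x):=h_l(N^{1/2}x)$, and
\begin{gather*}
\psi_{lj}:=-2\Lambda^{-1/2}\lambda_j^{-1}a_l\tilde h_l\cos(\lambda_j\eta_l\cdot x),\qquad \Xi(t):=\sum_{l,j}e^{-\lambda_j^2t}\,\mathcal R_l\psi_{lj},\qquad W:=\Div\Xi,\\
\vartheta(t):=\Lambda^{-1}\sum_je^{-2\lambda_j^2t},\qquad U:=u-\vartheta\,u(0)+W .
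\end{gather*}
Note that $U(0)=\Div R'$ with $R':=\Xi(0)$.

We check the hypotheses of Lemma \ref{stab}. The bound on $\|U\|_\infty$ is clear. Call a term \emph{negligible} if its $\|\cdot\|_*$ norm is $O(N^{3/2}e^{-N^2t})$. A derivative of $a_l\tilde h_l$ costs only $N^{1/2}$. Hence $(\partial_t-\Delta)\Xi$ is negligible, and
\[
W=\sum_la_l\tilde h_l\phi_l\,\xi_l+O\big(N^{1/2}e^{-N^2t}\big),\qquad \phi_l:=2\Lambda^{-1/2}\sum_j\lambda_je^{-\lambda_j^2t}\cos(\lambda_j\eta_l\cdot x).
\]
As the supports are disjoint, $U\otimes U-u\otimes u-\sum_la_l^2\tilde h_l^2\phi_l^2\,\xi_l\otimes\xi_l$ is negligible. So is $\vartheta\nabla u(0)$. By \eqref{nash}, $-\vartheta'u(0)=\vartheta'\,\PP\Div\sum_la_l^2\xi_l\otimes\xi_l$. Up to negligible stresses, the error in the equation for $U$ is therefore
\[
\sum_l\PP\Div\big(a_l^2(\tilde h_l^2\phi_l^2+\vartheta')\,\xi_l\otimes\xi_l\big).
\]
We split $\tilde h_l^2\phi_l^2+\vartheta'=\tilde h_l^2(\phi_l^2+\vartheta')-\vartheta'(\tilde h_l^2-1)$. The mean of $\phi_l^2$ is $-\vartheta'$, so $\phi_l^2+\vartheta'$ is a trigonometric polynomial in $\eta_l\cdot x$ with frequencies at least $N$. The function $\tilde h_l^2-1$ has mean zero and period $N^{-1/2}$. Taking primitives, we get
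\[
\tilde h_l^2\phi_l^2+\vartheta'=\Div Z_l+O\big(N^{3/2}e^{-N^2t}\big),\qquad Z_l=O\big(N^{3/2}e^{-N^2t}\big),\qquad \partial_{\xi_l}Z_l=0 .
\]
Finally,
$\Div\big(a_l^2(\Div Z_l)\,\xi_l\otimes\xi_l\big)=\xi_l\Div(Z_l\,\partial_{\xi_l}a_l^2)-\xi_l\,\partial_{\xi_l}(Z_l\cdot\nabla a_l^2)$
is the divergence of a negligible tensor. Thus Lemma \ref{stab} gives a classical solution on $[0,T]$,
\begin{equation}\label{new}
u'=u-\vartheta\,u(0)+W+z,\qquad u'(0)=\Div R' .
\end{equation}

As $N\to\infty$, both $z$ and $\vartheta u(0)$ tend to zero in $L^{2,2}$ and in $X_r$, locally uniformly in $r\in(2,\infty)$. Also $z\to0$ in $X_\infty$, and $\sup_{t\ge t_0}\|u'-u\|_*\to0$ for each $t_0>0$. Set $D:=\int_\Omega(\delta+|R|)$ and $K:=(\delta+\|R\|_\infty)^{1/2}$. For large $N$ the following also hold, with constants independent of $\Lambda$, $\delta$ and $u$.
\begin{itemize}
\item[(a)] $\|W\|_{L^{2,2}}^2+\|R'\|_2^2\le cD$. Indeed, $\int a_l^2\tilde h_l^2\to\int a_l^2$, we have $\int_0^\infty\phi_l^2\,dt\le c$, and the terms of $R'$ with different $j$ become orthogonal as $N\to\infty$.
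\item[(b)] $\supp R'$ lies in an open set $\Omega'\subset\Omega$ with $|\Omega'|\le2\mu|\Omega|$. Hence $\|R'\|_1\le c\,(\mu|\Omega|D)^{1/2}$.
\item[(c)] $\|\nabla^k\psi_{lj}\|_\infty\le c_\mu K\Lambda^{-1/2}\lambda_j^{k-1}$ for $0\le k\le3$. Hence $\|R'\|_\infty\le c_\mu K\Lambda^{1/2}$ and, by interpolation,
\[
\|W(t)\|_{B^{2/r-1}_{\infty,1}}\le c_\mu K\Lambda^{-1/2}\sum_j\lambda_j^{2/r}e^{-\lambda_j^2t},\qquad 2<r\le\infty .
\]
\item[(d)] For $2<r<\infty$ the last sum is at most $c_r\min\big((2^\Lambda N)^{2/r},\,t^{-1/r}e^{-N^2t/2}\big)$. Therefore $\|W\|_{X_r}\le c_rc_\mu K\Lambda^{\frac1r-\frac12}$, with $c_r$ locally bounded in $r$.
\end{itemize}

\noindent\textbf{The iteration.}
Let $u^0$ be the classical solution on $[0,T]$ with a small nonzero datum $\Div\mathcal R_1\psi$, $\psi\in C_0^\infty$. Fix $t_*>0$ with $u^0(t_*)\ne0$. We apply the step repeatedly to obtain $u^k$, $R_k$, $\Omega_k$, $W_k$, $z_k$. The frequency $N_k\ge2N_{k-1}$ is chosen last, so large that the $L^{2,2}$ norms of $z_k$ and $\vartheta u^{k-1}(0)$, and the $X_\infty$ norm of $z_k$, are at most $2^{-k}$, and that
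\begin{equation}\label{late}
\sup_{t\ge t_*/k}\|u^k(t)-u^{k-1}(t)\|_*\le2^{-k-1}\|u^0(t_*)\|_* .
\end{equation}

\emph{First solution.} At step $k$, choose $\delta$ with $\delta|\Omega_{k-1}|\le4^{-k}$, and then $\mu$ so small that (b) gives $\|R_k\|_1\le4^{-k}$. By (d) we can choose $\Lambda$, and then $N_k$, so that $\|u^k-u^{k-1}\|_{X_r}\le2^{-k}$ for $2+1/k\le r\le k$. Thus $u^k$ converges in each $X_r$ with $2<r<\infty$.

\emph{Second solution.} Take $\delta=\Lambda=1$ and $\mu=\frac14$ at every step. By (c), $\|R_k\|_\infty\le c(1+\|R_{k-1}\|_\infty)^{1/2}$, so these norms are bounded. By (c) again, $d_k:=u^k(0)=W_k(0)$ is bounded in $B^{-1}_{\infty,1}$. By (b), $|\Omega_k|\le2^{-k}|\Omega_0|$. From \eqref{new},
\[
u^k=u^0-e^{-2N_1^2t}d_0+\sum_{i=1}^{k-1}\big(e^{-N_i^2t}-e^{-2N_{i+1}^2t}\big)d_i+e^{-N_k^2t}d_k+\sum_{i=1}^kz_i .
\]
The $i$th coefficient in the first sum lies between $0$ and $e^{-N_i^2t}-e^{-N_{i+2}^2t}$, so these coefficients add up to at most $2$. Hence $u^k$ is bounded in $X_\infty$.

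In both constructions, $\|R_k\|_1$ and, by (a), $\|W_k\|_{L^{2,2}}$ decay geometrically. Thus $u^k$ converges in $L^2(\R^n\times(0,T))$ to a field $v$, and $u^k(0)=\Div R_k\to0$ in distributions. Passing to the limit in \eqref{weak}, we see that $v$ is a distributional solution with $v_0=0$. By \eqref{late}, $v\in C((0,T];L^2\cap L^\infty)$ and $v(t_*)\ne0$. The bounds in $X_r$ pass to the limit.\hfill$\square$

\section*{Appendix}

The following summation lemma is in the spirit of the weak-type coefficient estimates of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}.

\begin{lemmaA}
Let $\gamma>d\ge1$, $0<\theta<1$, $N>2d/\theta$ and $\Phi(x):=\min(x^2,x^\theta)$. For $0\le F\in L^1(\R^d)$ and a dyadic cube $Q$ of side $\ell_Q$, set
\[
F^*(Q):=\int_{\R^d}\big(1+\dist(y,Q)/\ell_Q\big)^{-N}F(y)\,dy .
\]
Then, summing over all dyadic cubes,
\[
\sum_Q\ell_Q^\gamma\,\Phi\big(\ell_Q^{-\gamma}F^*(Q)\big)\le c\,\|F\|_1 .
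\]
\end{lemmaA}

\begin{proof}
We first replace $F^*(Q)$ by $F(Q):=\int_QF$. For $m\in\mathbb Z$, let $\mathcal Q_m$ consist of the cubes with $2^m\le\ell_Q^{-\gamma}F(Q)<2^{m+1}$. Their sides are bounded, so each lies in a maximal one, and the maximal ones are disjoint. Since $\gamma>d$, we have $\sum_{Q'\subset Q}\ell_{Q'}^\gamma\le c\,\ell_Q^\gamma$. Therefore
\[
\sum_{Q\in\mathcal Q_m}\ell_Q^\gamma\le c\sum_{Q\text{ maximal}}2^{-m}F(Q)\le c\,2^{-m}\|F\|_1 .
\]
As $\sum_m2^{-m}\Phi(2^{m+1})<\infty$, the inequality holds with $F(Q)$.

In general, $F^*(Q)\le c\sum_{k\in\mathbb Z^d}(1+|k|)^{-N}F(Q+\ell_Qk)$. The function $\Phi^{1/2}$ is increasing and subadditive, and $\Phi^{1/2}(\lambda x)\le\lambda^{\theta/2}\Phi^{1/2}(x)$ for $0\le\lambda\le1$. For each $k$, the map $Q\mapsto Q+\ell_Qk$ permutes the cubes of a given side. The result follows from Minkowski's inequality, because $\sum_k(1+|k|)^{-N\theta/2}<\infty$.
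\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Ba} T. Barker, Uniqueness results for weak Leray--Hopf solutions of the Navier--Stokes system with initial values in critical spaces, \emph{J. Math. Fluid Mech.} 20 (2018), 133--160.
\bibitem{BC} L.C. Berselli, E. Chiodaroli, On the energy equality for the 3D Navier--Stokes equations, \emph{Nonlinear Anal.} 192 (2020), 111704.
\bibitem{BP} J. Bourgain, N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008), 2233--2247.
\bibitem{Ca} M. Cannone, A generalization of a theorem by Kato on Navier--Stokes equations, \emph{Rev. Mat. Iberoam.} 13 (1997), 515--541.
\bibitem{CMZ} Q. Chen, C. Miao, Z. Zhang, On the uniqueness of weak solutions for the 3D Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2165--2180.
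\bibitem{CLY} Z. Chen, S. Liu, Z. Yin, Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier--Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$, arXiv:2611.25612.
\bibitem{CDP} A. Cheskidov, M. Dai, S. Palasek, Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier--Stokes equations, arXiv:2511.09556.
\bibitem{CDP2} A. Cheskidov, M. Dai, S. Palasek, Cascade mechanisms for Navier--Stokes blow-up, arXiv:2609.26790.
\bibitem{CH} A. Cheskidov, H. Hou, On non-uniqueness of mild solutions and stationary singular solutions to the Navier--Stokes equations, arXiv:2603.03666.
\bibitem{CL} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, \emph{Invent. Math.} 229 (2022), 987--1054.
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.
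\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, Harmonic analysis of the space BV, \emph{Rev. Mat. Iberoam.} 19 (2003), 235--263.
\bibitem{CP} M.P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv preprint, 2025.
\bibitem{DS} S. Daneri, L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 471--514.
\bibitem{FJR} E.B. Fabes, B.F. Jones, N.M. Rivi\`ere, The initial value problem for the Navier--Stokes equations with data in $L^p$, \emph{Arch. Ration. Mech. Anal.} 45 (1972), 222--240.
\bibitem{Fu} M. Fujii, Sharp non-uniqueness for the Navier--Stokes equations in scaling critical spaces, arXiv:2602.19846.
\bibitem{G4} G.P. Galdi, On the energy equality for distributional solutions to Navier--Stokes equations, \emph{Proc. Amer. Math. Soc.} 147 (2019), 785--792.
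\bibitem{G} G.P. Galdi, On the relation between very weak and Leray--Hopf solutions to Navier--Stokes equations, \emph{Proc. Amer. Math. Soc.} 147 (2019), 5349--5359. We refer to the version arXiv:1809.03991.
\bibitem{Gloc} G.P. Galdi, On local regularity of distributional solutions to the Navier--Stokes equations, arXiv:2603.06349.
\bibitem{GKP} I. Gallagher, G.S. Koch, F. Planchon, Blow-up of critical Besov norms at a potential Navier--Stokes singularity, \emph{Comm. Math. Phys.} 343 (2016), 39--82.
\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.
\bibitem{KOT} H. Kozono, T. Ogawa, Y. Taniuchi, The critical Sobolev inequalities in Besov spaces and regularity criterion to some semi-linear evolution equations, \emph{Math. Z.} 242 (2002), 251--278.
\bibitem{KS} H. Kozono, Y. Shimada, Bilinear estimates in homogeneous Triebel--Lizorkin spaces and the Navier--Stokes equations, \emph{Math. Nachr.} 276 (2004), 63--74.
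\bibitem{LR} P.G. Lemari\'e-Rieusset, Uniqueness for the Navier--Stokes problem: remarks on a theorem of Jean-Yves Chemin, \emph{Nonlinearity} 20 (2007), 1475--1490.
\bibitem{May} R. May, Extension d'une classe d'unicit\'e pour les \'equations de Navier--Stokes, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 705--718.
\bibitem{St} E.M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{Yo} T. Yoneda, Ill-posedness of the 3D-Navier--Stokes equations in a generalized Besov space near $BMO^{-1}$, \emph{J. Funct. Anal.} 258 (2010), 3376--3387.
\end{thebibliography}

\end{document}
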